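\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ep}{\varepsilon}
\newcommand{\RW}{\mathrm{RW}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title{Large Deviations with Optimal Randomness via\\
Expander Walks and Hidden Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
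\maketitle
\thispagestyle{empty}

The expander Chernoff bound says that a symmetric event which is exponentially
unlikely for $n$ independent samples stays exponentially unlikely for a walk on a
good expander. A walk cannot make the best use of its samples and of its random bits
at once. We ask whether an explicit generator can. For samples from $\bits^m$, we
show that:
\begin{itemize}
\item If $m=n^{o(1)}$, then for every $s$ there is an explicit generator with an
$s$-bit seed under which every symmetric event of true probability $q$, over any
fixed label distribution, has probability at most $2^{o(n)}(q+2^{-s})$. Thus the
Chernoff, Hoeffding and Sanov upper bounds hold with the \emph{exact} exponent of
independent samples, down to the probability of a single seed. Both terms are
necessary. The same bound holds for every event computable in space $n^{o(1)}$.
\item For arbitrary $m$, the same guarantee costs $(1+o(1))m+2s+O(\log n)$ bits.
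\end{itemize}
For averaging samplers with accuracy $\ep$ and confidence $\delta\to0$, we show the
following:
\begin{itemize}
\item There are explicit samplers with $(1+o(1))\frac{\ln(1/\delta)}{2\ep^2}$ samples
and $(1+o(1))(m+2\log\frac1\delta)$ random bits, for all $m$ and all
$\ep\ge(\log\log\frac1\delta)^{-0.49}$. In this range they solve the problem of
constructing averaging samplers that are optimal in both resources up to absolute
constants.
\item A walk on any regular graph, tested with a different function at each step,
needs about $m+\frac1{2\ep}\log\frac1\delta$ bits.
\end{itemize}
The generator runs many short expander walks, and reads their descriptions from one
Reed--Solomon codeword. The analysis extends hidden-derivative interpolation to
derivatives of nearly full order and to constraints on long windows of the codeword.

\newpage
\tableofcontents
\thispagestyle{empty}
\clearpage
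\setcounter{page}{1}

\section{Introduction}

A walk on an expander is the standard cheap substitute for independent samples
\cite{HLW06,Vad12}. Its two best known uses, the hitting property \cite{AKS87} and
the expander Chernoff bound \cite{Gil98}, have a common form. The vertices
$V=\bits^m$ are labeled with letters from an alphabet $\Sigma$, a symmetric function
$f:\Sigma^n\to\bits$ is applied to the labels of the $n$ visited vertices, and one
compares the probability that $f$ accepts with its value for independent vertices.

Cohen, Peri and Ta-Shma \cite{CPT21} asked for such a comparison for all symmetric
functions. After work of Golowich and Vadhan \cite{GV22}, Jeronimo, Mittal and Roy
\cite{JMR25} proved that on a $\lambda$-expander
\[
\Big|\Pr_{\RW_n}[f=1]-\Pr_{\Unif_n}[f=1]\Big|~\le~O(|\Sigma|\cdot\lambda).
\]
They asked what algebraic structure can add, and showed that the error remains
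$\Omega(\lambda)$ even on graphs with a Cayley-like structure.

\paragraph{Rare events}
An additive error of this size says nothing about the events that matter for sampling
and error reduction, which have probability $2^{-\Theta(n)}$. For those the relevant
quantity is the exponent, and there are two limits on it. No generator has a better
exponent than independent samples for all labelings. No generator with an $s$-bit seed
can guarantee a probability below $2^{-s}$. This suggests the following questions.
\begin{enumerate}
\item Can an explicit generator meet both limits, for all symmetric functions at once?
\item Can a walk on a well chosen graph do so?
\end{enumerate}
Even for threshold functions, and even up to constant factors, the first question is
the problem of constructing \emph{optimal averaging samplers}
(see \cite{BGG93,BR94} and \cite[Chapter 4]{Vad12}). To estimate a mean within $\ep$
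with confidence $\delta$, the target is $O(\ep^{-2}\log\frac1\delta)$ samples and
$O(m+\log\frac1\delta)$ bits, matching the lower bounds of \cite{CEG95}.
Expander walks have the right number of samples but use
$m+O(\ep^{-2}\log\frac1\delta)$ bits. The median-of-averages sampler \cite{BGG93} meets
both targets, but it does not output an average. The closest earlier result is due to
Xun and Zuckerman \cite{XZ25}. For every constant $\alpha>0$, they use
$m+O_\alpha(\log\frac1\delta)$ bits and $O((\ep^{-2}\log\frac1\delta)^{1+\alpha})$
samples. See also \cite{AF26} for hypergraph samplers and \cite{CW26} for matrix
samplers.

\subsection{Our Results}
We answer the first question positively when $m=n^{o(1)}$, and within a factor of two
in the seed length for all $m$. We answer the second negatively. We allow a different
labeling at every step. A labeling is \emph{$M$-balanced} if every letter has
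probability at least $1/M$.

\subsubsection{Rare symmetric events}

\begin{theorem}[Optimal exponent from an optimal seed, Theorem~\ref{thm:main}]
\label{thm:intro-main}
Fix $M$ and let $m=n^{o(1)}$. For every $s$ there is an explicit generator
$\Gamma:\bits^s\to V^n$ such that, for all $M$-balanced labelings and every symmetric
$f:\Sigma^n\to\bits$,
\begin{equation}\label{eq:intro}
\Pr_{\Gamma}[f=1]~\le~2^{o(n)}\cdot\Big(\Pr_{\Unif_n}[f=1]+2^{-s}\Big).
\end{equation}
Given $w=2^{n^{o(1)}}$, one can ensure the same for every $f$ computed by a read-once
branching program of width $w$.
\end{theorem}

For example, fix a label distribution $\pi$ and spend $r$ bits per sample, where $r>0$
is any constant. Then the empirical distribution of the labels equals $\nu$ with
probability at most
\[
2^{-n\cdot\min\{\mathrm{KL}(\nu\|\pi),\,r\}+o(n)} .
\]
This is Sanov's bound, cut off only where it has to be. Branching programs cover
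non-commutative statistics too, such as the number of partial products of a word over a
finite group that fall in a given set.

\begin{theorem}[Any vertex set, Theorem~\ref{thm:large}]
For every $m$ and every $s\le n^2$, the bound \eqref{eq:intro} is achieved by an explicit
generator with seed length $(1+o(1))m+2s+O(\log n)$.
\end{theorem}

\subsubsection{Averaging samplers and extractors}

\begin{theorem}[Optimal samplers at high confidence, Theorem~\ref{thm:sampler}]
\label{thm:intro-sampler}
Let $\delta\to0$ and $(\log\log\frac1\delta)^{-0.49}\le\ep\le\frac12$. For every $m$
there is an explicit $(\ep,\delta)$-averaging sampler on $\bits^m$ with
\[
(1+o(1))\,\frac{\ln(1/\delta)}{2\ep^2}\ \text{ samples}
\qquad\text{and}\qquad
(1+o(1))\Big(m+2\log\frac1\delta\Big)\ \text{ random bits}.
\]
If $\ep$ is fixed and $m=(\log\frac1\delta)^{o(1)}$, then $(1+o(1))\log\frac1\delta$
bits suffice.
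\end{theorem}

The number of samples is the one that Hoeffding's inequality prescribes for independent
samples, leading constant included. We deduce error reduction for randomized algorithms
with as few runs as independent repetition (Corollary~\ref{cor:bpp}). We also obtain
strong extractors of degree $(1+o(1))\frac{\Delta\ln2}{2\ep^2}$ for sources of any
constant entropy rate, where $\Delta$ is the entropy deficiency
(Corollary~\ref{cor:ext}).

Three limitations should be stated. Our bounds are upper bounds on probabilities, as in
the expander Chernoff bound, and are not two-sided estimates. We do not solve the sampler
problem for $\ep$ below the range of Theorem~\ref{thm:intro-sampler}. We also do not know
whether the factor $2$ is needed when $n^{\Omega(1)}\le m\le O(n)$.

\subsubsection{Lower Bounds}
Neither term in \eqref{eq:intro} can be improved (Proposition~\ref{prop:any}). Walks are
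far from meeting this bound, whatever the structure of the graph.

\begin{theorem}[Walks waste a factor $1/(2\ep)$, Theorem~\ref{thm:walks}]
If the $n$-vertex walk on a $d$-regular graph is an $(\ep,\delta)$-averaging sampler in
the sense of Definition~\ref{def:sampler}, then
$n\log d\ge\frac1{2\ep}(\log\frac1\delta-2)$.
\end{theorem}

\subsection{Proof techniques}

\paragraph{Short walks read from a codeword}
A walk spreads its random bits evenly over time. Fixing a $2\ep$ fraction of them fixes a
$2\ep$ fraction of the samples, and this moves the average by $\ep$. So in an optimal
generator every such stretch of the output must depend on nearly the entire seed, which
calls for an error-correcting code. We view the seed as a polynomial $f$ over a prime field
$\F_p$ and cut $(f(0),\dots,f(p-1))$ into blocks, as in the folded Reed--Solomon codes of
Guruswami and Rudra \cite{GR08}. Each block describes one short expander walk.

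The events we consider are unions of $2^{o(n)}$ \emph{rectangles}, that is, events which
constrain each block separately. Our main technical result (Theorem~\ref{thm:rs}) says
that a random codeword lies in a rectangle with probability not much larger than the volume
of the rectangle, as long as that volume is at least the probability of one codeword.

\paragraph{Hidden derivatives of nearly full order}
We use the interpolation method with which Brakensiek, Chen, Putterman, Zhang and Zheng
\cite{BCPZZ26} and Jeronimo \cite{Jer26} list decode Reed--Solomon codes up to capacity
(see also \cite{HKS26}). The idea of interpolating with $d$ derivatives of $f$ that are never
observed, and the substitution \eqref{eq:subst} that makes this possible, come from that work.
There $d$ is a constant. Here a constraint may allow almost all values of a symbol, and we
take $d=p^{1-o(1)}$. A volume computation shows that a symbol with $\ell$ allowed values
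contributes $\ln(d/\ell)$, while a coefficient of $f$ costs $\ln d$. When $\ln d\approx\ln p$,
these are exactly the information in a constraint and in a coefficient. This is why we get the
exact exponent.

\paragraph{Sliding windows}
A block must hold an $m$-bit vertex, so our constraints involve many symbols jointly. We
therefore interpolate with $f(X),\dots,f(X+T-1)$ and their derivatives, and slide a window of
length $T$ along the codeword. The result is a nonlinear equation that mixes shifts with
derivatives, and whose degree may exceed the characteristic. We bound the number of its
solutions by showing that two solutions which agree to high order near both ends of an
arithmetic progression, and to low order in between, agree to high order all along it.

\section{Preliminaries}
We write $\log$ for the logarithm to base two. Throughout, $V=\bits^m$ and $n\ge4$, and the
constants in $O(\cdot)$ are absolute. \emph{Explicit} means computable in time polynomial in
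the input and output lengths.

\subsection{Random walks on expander graphs}
A regular undirected graph on $V$ with normalized adjacency operator $A$ is a
\emph{$\lambda$-expander} if $\|A-J\|\le\lambda$, where $J$ projects onto the constant
functions. We write $\RW_b$ for the walk with $b$ vertices started at a uniform vertex.

\begin{fact}[see \cite{HLW06,Vad12}]\label{fact:exp}
For all $m$ and $0<\lambda\le\frac12$ there is a $\lambda$-expander on $\bits^m$ of degree
$2^a$, with $1\le a\le O(\log\frac1\lambda)$, whose neighbor function is computable in time
$\mathrm{poly}(m,a)$.
\end{fact}

The next estimate is standard (compare \cite{AFWZ95}).

\begin{lemma}\label{lem:walk}
Let $g_1,\dots,g_b:V\to[0,M]$ have mean at most $1$. On a $\lambda$-expander,
\[
\E_{\vec x\sim\RW_b}\big[g_1(x_1)\cdots g_b(x_b)\big]~\le~(1+\lambda M)^b .
\]
\end{lemma}
\begin{proof}
Work in $L^2$ of the uniform measure, and let $S_i$ be multiplication by $\sqrt{g_i}$. The
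expectation equals
$\langle\sqrt{g_1},(S_1AS_2)\cdots(S_{b-1}AS_b)\sqrt{g_b}\rangle$. We have $\|\sqrt{g_i}\|\le1$,
so $\|S_iJS_{i+1}\|\le1$. Also $\|S_i(A-J)S_{i+1}\|\le\lambda M$.
\end{proof}

\subsection{The main quantity}
A \emph{read-once branching program of width $w$} over $\Sigma$ has a start state in $[w]$,
transition maps $[w]\times\Sigma\to[w]$ for each of $n$ steps, and a set of accepting states.
Given labelings $\varphi_1,\dots,\varphi_n:V\to\Sigma$, we run it on
$(\varphi_1(x_1),\dots,\varphi_n(x_n))$. A symmetric function is computed in width
$(n+1)^{|\Sigma|}$ by counting letters. If the labelings are $M$-balanced then $|\Sigma|\le M$.

\begin{definition}\label{def:dom}
A distribution $\Gamma$ on $V^n$ is \emph{$(s,\eta)$-dominated for $(M,w)$} if the following hold.
\begin{enumerate}
\item[(a)] For all $g_1,\dots,g_n:V\to[0,M]$ of mean at most $1$, and all $u\ge0$,
\[
\Pr_\Gamma\Big[\prod_i g_i(x_i)\ge2^u\Big]~\le~2^{\eta n}\,(2^{-u}+2^{-s}).
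\]
\item[(b)] For all $M$-balanced labelings and every program of width $w$,
\[
\Pr_\Gamma[\text{accept}]~\le~2^{\eta n}\,\Big(\Pr_{\Unif_n}[\text{accept}]+2^{-s}\Big).
\]
\end{enumerate}
\end{definition}

Condition (a) is the exponential Markov inequality, from which the classical tail bounds are
derived. We identify a generator with its output distribution on a uniform seed.

\begin{definition}\label{def:sampler}
A generator is an \emph{$(\ep,\delta)$-averaging sampler} if, for all
$f_1,\dots,f_n:V\to[0,1]$,
\[
\Pr\Big[\,\Big|\frac1n\sum_i\big(f_i(x_i)-\E f_i\big)\Big|\ge\ep\,\Big]~\le~\delta .
\]
\end{definition}
This is the strong form of the definition. The usual one takes all the $f_i$ equal.

\subsection{Hasse derivatives}
For a polynomial $g$, define $g^{(j)}$ by $g(X+Z)=\sum_jg^{(j)}(X)Z^j$. Expanding
$g(\alpha)=g((\alpha+Z)-Z)$ gives, for some polynomial $E$,
\begin{equation}\label{eq:taylor}
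g(\alpha+Z)~=~g(\alpha)-\sum_{j=1}^d(-Z)^j\,g^{(j)}(\alpha+Z)+Z^{d+1}E(Z).
\end{equation}
If $g$ vanishes to order exactly $v$ at a point, then $g^{(j)}$ vanishes there to order at least
$v-j$. In characteristic $p$ the order is exactly $v-j$ when $j\le v<p$, since then
$\binom vj\ne0$.

\section{Reed--Solomon Codes and Rectangles}

In this section we prove the following theorem.

\begin{theorem}\label{thm:rs}
There is an absolute constant $C$ for which the following holds. Let $p$ be prime and
$0\le k\le p$. Let $I_1,\dots,I_L\subseteq\{0,\dots,p-1\}$ be disjoint intervals of length $B$.
Let $A_j\subseteq\F_p^{I_j}$, and put $\rho=\prod_j|A_j|/p^B$. If $f\in\F_p[X]$ is uniform among
the polynomials of degree less than $k$, then
\[
\Pr\big[f|_{I_j}\in A_j\text{ for all }j\big]~\le~(2B\log p)^{Cp}\cdot\max\{\rho,\,p^{-k}\}.
\]
\end{theorem}

The loss is $O(\log B+\log\log p)$ bits for each symbol of $\log p$ bits.

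\paragraph{Notation}
Fix integers $T,d\ge1$, and assume that $p$ exceeds a suitable absolute constant. We use variables
$X$ and $Y_{a,j}$, for $0\le a<T$ and $0\le j\le d$. For $Q\in\F_p[X,Y]$ and $f\in\F_p[X]$, let
$Q[f]\in\F_p[X]$ be the result of substituting $f^{(j)}(X+a)$ for $Y_{a,j}$.

\subsection{Interpolation on windows}

\begin{lemma}\label{lem:interp}
Let $1\le k,T,d\le p$, and put $h=3+\ln d$. For $\alpha\in\F_p$ let $W_\alpha\subseteq\F_p^T$ be
nonempty, and suppose that
\begin{equation}\label{eq:hyp}
\frac1T\sum_{\alpha\in\F_p}\ln|W_\alpha|~\le~(p-k)\ln d-(7+2\ln h)\,p .
\end{equation}
Then there is a nonzero $Q$ of total degree at most $p^5$ such that $Q[f]=0$ for every $f$ of degree
less than $k$ with $(f(\alpha),\dots,f(\alpha+T-1))\in W_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
Set $\mu=(d+1)(d+2)$ and $\Omega=\mu Td$. Define multiplicities
\[
r_\alpha=\max\Big\{0,\ \big\lfloor\mu\,\big(T\ln d-\ln|W_\alpha|-(2+2\ln h)\,T\big)\big\rfloor\Big\},
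\qquad R=\sum_\alpha r_\alpha .
\]
Note that $r_\alpha\le\mu T\ln d$, so $R/h\le\mu Tp$. For a vector $e=(e_{a,j})$ indexed by pairs with
$j\ge1$, write $|e|=\sum e_{a,j}$ and $\wt(e)=\sum j\,e_{a,j}$.

\medskip\noindent\textbf{The unknowns.}
Let $\mathcal E$ be the set of nonnegative integer vectors $e=(e_{a,j})_{0\le a<T,\,1\le j\le d}$ with
$\wt(e)\le\Omega$ and $|e|\le\mu T(h-1)$. The simplex
$\{x\in\mathbb R_{\ge0}^{Td}:\wt(x)\le\Omega\}$ has volume
\[
\Vol=\frac{\Omega^{Td}}{(Td)!\,(d!)^T}.
\]
A uniform point $x$ of it has $\E\,x_{a,j}=\Omega/((Td+1)j)\le\mu/j$, and hence
$\E|x|\le\mu T(h-2)$. By Markov's inequality, $|x|\le\mu T(h-1)$ with probability at least $1/(h-1)$.
Rounding such a point down gives an element of $\mathcal E$. Therefore $|\mathcal E|\ge\Vol/h$.

We look for $Q$ in the span of the monomials
\[
X^i\cdot\prod_aY_{a,0}^{c_a}\cdot\prod_{a,\ j\ge1}Y_{a,j}^{e_{a,j}},
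\qquad 0\le i\le R/h,\quad 0\le c_a<\mu,\quad e\in\mathcal E .
\]
There are more than $R\,\mu^T\,\Vol/h^2$ of them. Each has degree at most $\mu Th$ in the $Y$
variables, and total degree at most $\mu T(p+h)\le p^5$.

\medskip\noindent\textbf{The constraints.}
Take new variables $Z$ and $Y_{a,d+1}$. For $\alpha\in\F_p$ and $y\in W_\alpha$, let $Q_{\alpha,y}$ be
obtained from $Q$ by the substitution
\begin{equation}\label{eq:subst}
X\mapsto\alpha+Z,\qquad
Y_{a,0}\mapsto y_a-\sum_{j=1}^d(-Z)^jY_{a,j}+Z^{d+1}Y_{a,d+1}.
\end{equation}
We require that $Z^{r_\alpha}$ divide $Q_{\alpha,y}$. These are homogeneous linear conditions on $Q$,
one for each monomial $Z^iY^{e'}$ with $i<r_\alpha$ that can occur in $Q_{\alpha,y}$.

Give $Z$ weight $-1$, and give $Y_{a,j}$ weight $j$. Every term on the right-hand sides of
\eqref{eq:subst} has weight at most $0$. So a monomial $Z^iY^{e'}$ can occur only if
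$\wt(e')\le\Omega+i$. Here $e'$ has $T(d+1)$ coordinates, whose weights add up to $\mu T/2$. Placing a
unit cube at each integer point, we see that the number of $e'$ with $\wt(e')\le\Omega+r_\alpha$ is at
most
\begin{align*}
\frac{(\Omega+r_\alpha+\mu T/2)^{T(d+1)}}{(Td+T)!\,((d+1)!)^T}
&\le\Vol\cdot\Big(\frac{\Omega}{Td}\Big)^T d^{-T}
 \Big(1+\frac{r_\alpha+\mu T/2}{\Omega}\Big)^{T(d+1)}\\
&\le\Vol\cdot\mu^Td^{-T}\exp\Big(\Big(1+\frac1d\Big)\Big(\frac{r_\alpha}\mu+\frac T2\Big)\Big)\\
&\le\Vol\cdot\mu^Td^{-T}\exp\Big(\frac{r_\alpha}\mu+2T\Big).
\end{align*}
The last line uses $r_\alpha\le\mu T\ln d$. If $r_\alpha>0$, its definition gives
\[
|W_\alpha|\,d^{-T}\exp(r_\alpha/\mu+2T)~\le~h^{-2T}~\le~h^{-2}.
\]
So the point $\alpha$ imposes at most $r_\alpha\,\mu^T\,\Vol/h^2$ conditions. In total there are fewer
conditions than unknowns, and a nonzero $Q$ satisfies them all.

\medskip\noindent\textbf{Vanishing.}
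Let $f$ be as in the statement, fix $\alpha$, and put $y=(f(\alpha+a))_a$. Apply \eqref{eq:taylor} to
each $f(X+a)$. It shows that $Q[f](\alpha+Z)$ arises from $Q_{\alpha,y}$ by substituting polynomials in
$Z$ for the $Y$ variables. Hence $Q[f]$ vanishes to order at least $r_\alpha$ at $\alpha$. By
\eqref{eq:hyp},
\[
R~\ge~\mu T\Big(p\ln d-\frac1T\sum_\alpha\ln|W_\alpha|-(3+2\ln h)\,p\Big)~\ge~\mu T\,(k\ln d+4p).
\]
On the other hand,
\[
\deg Q[f]~\le~R/h+(k-1)\mu Th~<~\mu T(p+kh)~\le~\mu T\,(k\ln d+4p).
\]
So $Q[f]=0$.
\end{proof}

\subsection{Counting the solutions}

\begin{lemma}\label{lem:count}
Suppose $4T^2(d+1)\le p$. If $Q\neq0$ has total degree at most $p^5$, then at most
$p^{O(T\sqrt{pd})}$ polynomials $f\in\F_p[X]$ of degree less than $p$ satisfy $Q[f]=0$.
\end{lemma}

\begin{proof}
Call such an $f$ a \emph{solution} of $Q$. Call it \emph{regular} if
$(\partial Q/\partial Y_{a,j})[f]\neq0$ for some $(a,j)$.

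\medskip\noindent\textbf{Reduction to regular solutions.}
This step is the usual descent through partial derivatives (compare \cite{Kop15}), with an extra case
for $p$-th powers. If $Q$ has $Y$-degree zero, it has no solutions. Otherwise we find a nonzero $Q'$, of
smaller $Y$-degree and no larger total degree, such that every non-regular solution of $Q$ solves $Q'$.

If some $\partial Q/\partial Y_{a,j}$ is a nonzero polynomial, take it as $Q'$. If not, all exponents of
the $Y$ variables are multiples of $p$, and we can write $Q=\sum_{i<p}X^iQ_i^p$ with
$Q_i\in\F_p[X,Y]$. The summands of $Q[f]=\sum_iX^i(Q_i[f])^p$ have their exponents in different classes
modulo $p$. So $Q[f]=0$ forces every $Q_i[f]=0$, and we take any nonzero $Q_i$ as $Q'$.

The descent stops after at most $p^5$ steps. It therefore suffices to count the regular solutions of one
$Q$.

\medskip\noindent\textbf{A short signature.}
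Let $f$ be a regular solution, and put $P_{a,j}=(\partial Q/\partial Y_{a,j})[f]$. Let $(a^*,j^*)$ be the
lexicographically largest pair with $P_{a^*,j^*}\ne0$. This polynomial has degree at most $p^6$, so we can
choose $\xi\in\F_{p^8}$ with $P_{a^*,j^*}(\xi+i)\neq0$ for all $i\in\F_p$.

Let $N=\lceil\sqrt{p/(d+1)}\,\rceil$, so that $2T\le N\le p$. Call $i\in\{0,\dots,N-1\}$ \emph{interior} if
$T\le i<N-T$. The \emph{signature} of $f$ consists of $\xi$ and, for each $i$, the first few Taylor
coefficients of $f$ at $\xi+i$. We record $2T(d+1)$ of them if $i$ is interior, and $2N(d+1)$ otherwise.
This is at most $1+6T(d+1)N=O(T\sqrt{pd})$ elements of $\F_{p^8}$. It remains to show that the signature
determines $f$.

\medskip\noindent\textbf{Uniqueness.}
Suppose that $f+g$ is a regular solution with the same signature, where $g\neq0$. Let $v_i$ be the order
of vanishing of $g$ at $\xi+i$. Then $2T(d+1)\le v_i<p$ for all $i$. Choose $i_0$ to minimize
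$v_i+(d+1)i$, and put $v=v_{i_0}$. We claim that $i_0$ is not interior.

Suppose that it is. Taylor expansion of $Q$ gives
\begin{equation}\label{eq:lin}
0~=~Q[f+g]-Q[f]~=~\sum_{a,j}P_{a,j}(X)\,g^{(j)}(X+a)+S(X),
\end{equation}
where $S$ lies in the square of the ideal generated by the polynomials $g^{(j)}(X+a)$. Consider orders of
vanishing at $X=\xi+i_0-a^*$. There $g^{(j)}(X+a)$ has order at least $v_{i_0-a^*+a}-j$. By the choice of
$i_0$, this is at least
\begin{equation}\label{eq:order}
v+(d+1)(a^*-a)-j .
\end{equation}
We go through the terms of \eqref{eq:lin}.
\begin{itemize}
\item The term $(a^*,j^*)$ has order exactly $v-j^*$, by the choice of $\xi$ and because $j^*\le v<p$.
\item The lexicographically larger terms are zero.
\item The lexicographically smaller terms have order greater than $v-j^*$, by \eqref{eq:order}.
\item The quantity \eqref{eq:order} always exceeds $v-T(d+1)$. So $S$ has order greater than
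$2v-2T(d+1)\ge v$.
\end{itemize}
Hence the right side of \eqref{eq:lin} is nonzero. This contradiction proves the claim.

As $i_0$ is not interior, $v\ge2N(d+1)$. The choice of $i_0$ then gives $v_i\ge v-(d+1)N\ge(d+1)N$ for
every $i$. So $g$ has at least $(d+1)N^2\ge p$ roots counted with multiplicity, which is impossible.
\end{proof}

\subsection{From windows to rectangles}

\begin{proof}[Proof of Theorem~\ref{thm:rs}]
We may assume $\rho>0$. Put $\ell=\lceil\log p\rceil$ and $T=B\ell$. If $p$ is below an absolute constant,
or if $p<16T^2\ell^2$, then $(2B\log p)^C\ge p$ for large $C$ and the bound is trivial. Otherwise put
$d=\lfloor p/(4T^2\ell^2)\rfloor-1$. Then
\[
d\ge2,\qquad 4T^2(d+1)\le p,\qquad T\sqrt{pd}\le p/\ell,\qquad \ln(p/d)=O(\ln(2B\log p)).
\]

Identify $\F_p^T$ with the assignments to the window $\{\alpha,\dots,\alpha+T-1\}\subseteq\F_p$. Let
$W_\alpha$ consist of the assignments whose restriction to $I_j$ lies in $A_j$ for every $I_j$ contained in
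the window. Each $I_j$ is contained in $T-B+1\ge(1-1/\ell)T$ windows. With
$u=\min\{\ln(1/\rho),\,k\ln p\}$, we get
\[
\frac1T\sum_\alpha\ln|W_\alpha|~\le~p\ln p-(1-1/\ell)\,u~\le~p\ln p-u+p .
\]
Let
\[
\Lambda=p\,\big(\ln(p/d)+8+2\ln(3+\ln d)\big)=O\big(p\ln(2B\log p)\big),
\qquad k'=\Big\lfloor\frac{u-\Lambda}{\ln p}\Big\rfloor\le k .
\]
If $k'<1$ then $e^{-u}\ge e^{-\Lambda}/p$, and the bound is again trivial. Otherwise
$k'\ln d\le u-\Lambda$, so \eqref{eq:hyp} holds with $k'$ in place of $k$. By Lemmas~\ref{lem:interp}
and~\ref{lem:count}, the rectangle contains at most $p^{O(p/\ell)}=2^{O(p)}$ polynomials of degree less
than $k'$.

This conclusion used only the sizes of the $A_j$, so it holds for every translate of the rectangle.
Condition on the coefficients of $f$ in degrees $k'$ and above. The probability in question is then at
most $2^{O(p)}p^{-k'}\le2^{O(p)}e^{\Lambda-u}$. Since $e^{-u}=\max\{\rho,p^{-k}\}$, we are done.
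\end{proof}

\section{Rare Events for Symmetric Functions and Branching Programs}

\subsection{The generator}

\begin{theorem}\label{thm:main}
Let $M,w\ge2$, and suppose that
\[
\kappa:=\frac{\log(m\log w\log n)}{\log n}~\le~\frac12 .
\]
For every $s$ there is an explicit generator $\Gamma:\bits^s\to V^n$ that is $(s,\eta)$-dominated for
$(M,w)$, with $\eta=O(\kappa\log(M/\kappa))$.
\end{theorem}

Theorem~\ref{thm:intro-main} follows by taking $w\ge(n+1)^M$.

Every distribution is dominated when $\eta\ge\log M$. Indeed, the event in (a) is empty unless
$2^u\le M^n$, and a nonempty event in (b) has true probability at least $M^{-n}$. So we may assume that
$\kappa$ is below a small absolute constant, and in particular that $n$ is large. We may also assume
$M\le2^m$, since a larger $M$ adds no tests.

\paragraph{Parameters}
Take the expander of Fact~\ref{fact:exp} with $\lambda=\kappa/M$. It has degree $2^a$, where
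$a=O(\log(M/\kappa))$. Put
\[
b=m\lceil\log w\rceil\lceil\log n\rceil^2,\qquad L=\lceil n/b\rceil,\qquad
\sigma=m+(b-1)a,\qquad N=L\sigma .
\]
A walk with $b$ vertices is described by $\sigma$ bits. We have $\log b=O(\kappa\log n)$, so $b\le n$ and
$L\le2n/b$. Also $a=O(b)$, $n\le N\le4an$ and $\log N\le b\le\sigma$. We will use that
\begin{equation}\label{eq:few}
L\cdot\log(nw)~=~O(n/\log n)~=~O(\kappa n).
\end{equation}
Let $p$ be the least prime that is at least $3N/\log N$. Put $B=\lceil\sigma/\log p\rceil$ and
$k=\min\{p,\lfloor s/\log p\rfloor\}$. Since $\log p\ge\frac12\log N$, we have
$LB\le N/\log p+N/\sigma\le p$. Let $I_1,\dots,I_L$ be the first $L$ consecutive intervals of length $B$
in $\{0,\dots,p-1\}$.

\paragraph{Construction}
\begin{enumerate}
\item Read the seed as an integer and reduce it modulo $p^k$. Its base-$p$ digits are the coefficients of a
polynomial $f$ of degree less than $k$.
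\item For each $j$, read $f|_{I_j}$ as an integer in base $p$ and reduce it modulo $2^\sigma$. The result
describes a walk $\omega_j$ with $b$ vertices.
\item Output the first $n$ vertices of $\omega_1,\dots,\omega_L$.
\end{enumerate}
As $p\le\mathrm{poly}(n)$, this takes polynomial time.

\begin{claim}\label{claim:rect}
For any sets $\mathcal A_1,\dots,\mathcal A_L$ of walks,
\[
\Pr_\Gamma[\omega_j\in\mathcal A_j\text{ for all }j]~\le~
2^{O(\kappa an)}\Big(\prod_j\Pr_{\RW_b}[\mathcal A_j]+2^{-s}\Big).
\]
\end{claim}
\begin{proof}
Since $p^k\le2^s$, each polynomial has probability at most $2p^{-k}$. Since $2^\sigma\le p^B$, the preimage
of $\mathcal A_j$ in $\F_p^{I_j}$ has density at most $2\Pr_{\RW_b}[\mathcal A_j]$. These roundings cost a
factor $2^{L+1}$, which \eqref{eq:few} allows. If $k=p$, a uniform polynomial has independent uniform values
and we are done. Otherwise $p^{-k}\le p\,2^{-s}$, and we apply Theorem~\ref{thm:rs}. Here $p=O(an/\log n)$ and
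$\log(2B\log p)=O(\log b)=O(\kappa\log n)$, so its loss is $2^{O(\kappa an)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pad the tests with trivial steps so that they have length $Lb\le2n$.

\medskip\noindent\textbf{Product functions.}
Let $F_j(\omega_j)$ be the product of the $g_i(x_i)$ over the $j$-th walk. By Lemma~\ref{lem:walk}, its mean
under $\RW_b$ is at most $(1+\kappa)^b$. Suppose $\prod_jF_j\ge2^u\ge1$. Then $M^{-n}\le F_j\le M^n$ for
every $j$. As $\log M\le m\le n$, each integer $z_j=\lceil\log F_j\rceil$ takes at most $3n^2$ values, and
$\sum_jz_j\ge u$. By \eqref{eq:few} there are $2^{O(\kappa n)}$ such vectors $z$. For each of them, Markov's
inequality gives
\[
\prod_j\Pr_{\RW_b}\big[F_j>2^{z_j-1}\big]~\le~2^L(1+\kappa)^{2n}\,2^{-u}.
\]
Claim~\ref{claim:rect} and a union bound over $z$ prove (a).

\medskip\noindent\textbf{Branching programs.}
Fix a string of labels $(c_i)$ for one walk. Apply Lemma~\ref{lem:walk} to the functions
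$g_i=\mathbf 1[\varphi_i=c_i]/\Pr[\varphi_i=c_i]$. It shows that this string is at most $(1+\kappa)^b$ times
as likely under $\RW_b$ as under independent samples. The same then holds for every set of label strings.

Split the acceptance event according to the sequence $\tau\in[w]^L$ of states reached at the ends of the
walks. Each part constrains the labels of each walk separately. By Claim~\ref{claim:rect},
\[
\Pr_\Gamma[\tau]~\le~2^{O(\kappa an)}\Big((1+\kappa)^{2n}\Pr_{\Unif_n}[\tau]+2^{-s}\Big).
\]
Sum over the accepting sequences $\tau$. There are at most $w^L=2^{O(\kappa n)}$ of them, and (b) follows.
\end{proof}

\subsection{Arbitrary vertex sets}
For large $m$ we first choose a small table of vertices, and then sample from the table. This composition
is standard \cite{BR94,XZ25}. Recall that $\mathrm{Ext}:\bits^r\times\bits^{m'}\to\bits^m$ is a
\emph{$(k,\gamma)$-extractor} if its output is $\gamma$-close to uniform whenever its first input has
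min-entropy at least $k$ and its second input is uniform and independent.

\begin{fact}[\cite{RRV02}]\label{fact:rrv}
For all $m\le r$ and $0<\gamma\le\frac12$ there is an explicit $(m,\gamma)$-extractor with input length $r$,
output length $m$ and $m'=O(\log^4(r/\gamma))$.
\end{fact}

\begin{theorem}\label{thm:large}
Let $2\le M\le n$, $w\ge2$ and $s\le n^2$. Suppose that $\kappa'=\log(\log w\log n)/\log n$ is below a small
absolute constant. For every $m$ there is an explicit generator that is $(s,\eta)$-dominated for $(M,w)$, with
$\eta=O(\kappa'\log(M/\kappa'))$. Its seed length is $m+2s+O(\log n)$ if $m\le n^2$, and
$m+O(n\log n)=(1+o(1))m$ otherwise.
\end{theorem}

\begin{proof}
If $m>n^2$, use a single walk with $\lambda=n^{-2}$. By Lemma~\ref{lem:walk}, conditions (a) and (b) hold with
the factor $e$ in place of $2^{\eta n}$.

Now let $m\le n^2$. Apply Fact~\ref{fact:rrv} with $r=m+s+2\lceil\log n\rceil+1$ and $\gamma=n^{-2}$, so that
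$m'=O(\log^4n)$. Choose $v\in\bits^r$ uniformly, and put $t_v=\mathrm{Ext}(v,\cdot)$. Independently, draw
$y_1,\dots,y_n\in\bits^{m'}$ from the generator of Theorem~\ref{thm:main} for $(2M,w)$. Output
$x_i=t_v(y_i)$.

For any $\psi:V\to[0,1]$, fewer than $2^m$ strings $v$ satisfy $\E[\psi\circ t_v]>\E\psi+n^{-2}$. Otherwise
the uniform distribution on them would contradict the extractor property. The same holds for deviations
downward \cite{Zuc97}. Apply this to the $n$ functions $g_i/M$ in case (a), and to the at most $nM$ indicators
of labels in case (b). Except with probability $n^2\,2^{m+1-r}\le2^{-s}$, all these means are preserved within
$n^{-2}$. Fix such a $v$.

In case (a), the functions $(g_i\circ t_v)/(1+\frac1n)$ have mean at most $1$. In case (b), the labelings
$\varphi_i\circ t_v$ are $2M$-balanced, and they give each letter at most $1+\frac1n$ times its true
probability. In both cases Theorem~\ref{thm:main} applies with $\kappa=\Theta(\kappa')$, and we lose a further
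factor of at most $(1+\frac1n)^n\le e$.
\end{proof}

\section{Averaging Samplers and Extractors}

Let $f_i:V\to[0,1]$ and $0<\ep\le\frac12$. By Hoeffding's lemma \cite{Hoe63}, the function
$g_i=\exp(4\ep(f_i-\E f_i)-2\ep^2)$ has mean at most $1$, and it is bounded by $8$. So every generator that is
$(s,\eta)$-dominated for $(8,2)$ satisfies
\begin{equation}\label{eq:hoeffding}
\Pr\Big[\frac1n\sum_i\big(f_i(x_i)-\E f_i\big)\ge\ep\Big]~\le~2^{\eta n}\big(e^{-2\ep^2n}+2^{-s}\big).
\end{equation}
The lower tail follows by considering $1-f_i$.

\begin{theorem}\label{thm:sampler}
Let $K=\log\frac1\delta\to\infty$ and $(\log K)^{-0.49}\le\ep\le\frac12$. For every $m$ there is an explicit
$(\ep,\delta)$-averaging sampler with $(1+o(1))\frac{K\ln2}{2\ep^2}$ samples and seed length $(1+o(1))(m+2K)$.
If $\ep$ is fixed and $m=K^{o(1)}$, seed length $(1+o(1))K$ suffices.
\end{theorem}
\begin{proof}
For a parameter $\gamma=o(1)$, put $n=\lceil(1+\gamma)\frac{K\ln2}{2\ep^2}\rceil$ and
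$s=\lceil(1+\gamma)K\rceil$. By \eqref{eq:hoeffding}, the failure probability is at most
$4\cdot2^{\eta n-\gamma K}\cdot\delta$. So it suffices to have $\eta n+2\le\gamma K$.

In general use Theorem~\ref{thm:large}, where $\eta=O((\log\log K)^2/\log K)$. Then
\[
\eta n~=~O\big(K(\log\log K)^2/(\log K)^{0.02}\big),
\]
and $\gamma=(\log K)^{-0.01}$ works. For the last statement use Theorem~\ref{thm:main}. There $n=\Theta(K)$
and $\eta=o(1)$, so any $\gamma$ that tends to zero slowly enough works.
\end{proof}

\begin{corollary}[Error reduction]\label{cor:bpp}
Fix $0<q<\frac12$, and consider an algorithm that uses $m$ random bits and errs with probability at most $q$. As
$\delta\to0$, a majority vote reduces its error to $\delta$ using
$(1+o(1))\log\frac1\delta\big/\mathrm{KL}(\frac12\|q)$ runs and $(1+o(1))(m+2\log\frac1\delta)$ random bits.
\end{corollary}
\begin{proof}
Let $g=\frac1{2q}$ on the strings that lead to an error, and $g=\frac1{2(1-q)}$ elsewhere. Then $\E g\le1$. If at
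least half of the runs err, then $\prod_ig(x_i)\ge(4q(1-q))^{-n/2}=2^{n\,\mathrm{KL}(1/2\|q)}$. Apply
Theorem~\ref{thm:large} with $M=1/q$, as in the previous proof.
\end{proof}

Our bounds remain valid almost down to $2^{-s}$. They therefore apply to sources of any constant entropy rate.

\begin{corollary}[Extractors]\label{cor:ext}
Fix $0<\alpha<1$ and $0<\ep\le\frac12$. Let $s\to\infty$, $\Delta=(1-\alpha)s$ and $m=s^{o(1)}$. There is an
explicit $\Gamma:\bits^s\to V^n$ with $n=(1+o(1))\frac{\Delta\ln2}{2\ep^2}$ and the following property. If $X$
has min-entropy at least $\alpha s$, and $i\in[n]$ is uniform and independent of $X$, then $(i,\Gamma(X)_i)$ is
$\ep$-close to uniform.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:main} with $n=\lceil(1+4\gamma)\frac{\Delta\ln2}{2\ep^2}\rceil$, where $\gamma\to0$ slowly.
If $X$ violates the conclusion, there are tests $f_i$ for which the average in \eqref{eq:hoeffding} has
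expectation above $\ep$ under $X$. That average is at most $1$, so it reaches $(1-\gamma)\ep$ with probability at
least $\gamma\ep$ under $X$. Under a uniform seed, this event has probability at least $\gamma\ep\,2^{-\Delta}$.
But \eqref{eq:hoeffding} bounds it by $2^{o(s)}(2^{-(1+\gamma)\Delta}+2^{-s})$, a contradiction.
\end{proof}

For comparison, the degree of an extractor must be $\Omega(\Delta/\ep^2)$ \cite{RT00}. Zuckerman's extractors
\cite{Zuc07} have degree $O_{\alpha,\ep}(s)$ and a longer, linear output.

\section{Lower Bounds for Generators and Walks}

In this section the labelings are unbiased maps $V\to\bits$. We first check that both terms in \eqref{eq:intro}
are needed.

\begin{proposition}\label{prop:any}
Let $\Gamma:\bits^s\to V^n$ be any generator, and let $f:\bits^n\to\bits$ be not identically zero. There are
unbiased labelings for which
\[
\Pr_\Gamma[f=1]~\ge~\max\Big\{\Pr_{\Unif_n}[f=1],\ 2^{-s}\Big\}.
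\]
\end{proposition}
\begin{proof}
For $c\in\bits^n$, let $\varphi_i(x)$ be the first bit of $x$ plus $c_i$, modulo $2$. The average of
$\Pr_\Gamma[f=1]$ over $c$ equals $\Pr_{\Unif_n}[f=1]>0$. Some $c$ attains at least the average, and any positive
probability under $\Gamma$ is at least $2^{-s}$.
\end{proof}

Finally, no choice of graph brings a walk close to these limits when $\ep$ is small.

\begin{theorem}\label{thm:walks}
For every $d$-regular graph on $V$ and every $0<\ep\le\frac12$, there are unbiased labelings with
\[
\Pr_{\vec x\sim\RW_n}\Big[\frac1n\sum_i\varphi_i(x_i)\ge\frac12+\ep\Big]~\ge~\frac14\,d^{-2\ep n}.
\]
\end{theorem}
\begin{proof}
The bipartite double cover of the graph is regular, so it has a perfect matching. This gives a permutation $\pi$ of
$V$ such that every $(x,\pi(x))$ is an edge. Let $S$ contain half of the vertices, and put $j=\lceil2\ep n\rceil$.
For $i\le j$, let $\varphi_i$ be the indicator of $\pi^{i-1}(S)$. With probability at least
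$\frac12d^{-(j-1)}\ge\frac12d^{-2\ep n}$, the walk starts in $S$ and follows $\pi$ for $j-1$ steps. Its first $j$
labels are then all $1$.

For the remaining steps, use either the indicator of $S$ throughout or the indicator of $V\setminus S$ throughout.
Given the event above, one of the two choices produces at least $(n-j)/2$ further ones with probability at least
$\frac12$. The number of ones is then at least $(n+j)/2\ge(\frac12+\ep)n$.
\end{proof}

\end{document}
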